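\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\eps}{\varepsilon}

\title{Approximating Immanants of Positive Semidefinite Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The immanants $\Imm_\nu$, one for each partition $\nu$ of $n$, range from the determinant to the permanent. We ask how well they can be approximated on Hermitian positive semidefinite matrices.
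\begin{enumerate}
\item Every immanant can be approximated within $2e^{(1+\gamma)n}$ in randomized polynomial time, where $\gamma$ is Euler's constant.
\item Immanants with a bounded number of columns have an FPRAS, although exact evaluation is $\#\mathrm P$-hard already for two columns.
\item Suppose $\nu$ lies in a fixed hook with finitely many rows and columns, and $\nu_1\ge n^{\Omega(1)}$. Then the best polynomial-time ratio is $e^{\Theta(\nu_1)}$ unless $\mathrm{NP}=\mathrm{RP}$. If moreover $\nu_2=o(\nu_1)$, it is $e^{(\gamma+o(1))\nu_1}$.
\end{enumerate}
The recently determined threshold $e^{\gamma n}$ for the permanent is the case $\nu=(n)$.
\end{abstract}

\section{Introduction}

Let $\nu=(\nu_1\ge\nu_2\ge\cdots)$ be a partition of $n$, and let $\chi_\nu$ be the corresponding irreducible character of $S_n$. The immanant of $A\in\C^{n\times n}$ is
\[
\Imm_\nu(A)=\sum_{\sigma\in S_n}\chi_\nu(\sigma)\prod_{i=1}^nA_{i,\sigma(i)}.
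\]
A single column gives the determinant and a single row gives the permanent. If $A$ is the Gram matrix of $n$ pure quantum states, then $\chi_\nu(\mathrm{id})\Imm_\nu(A)/n!$ is the probability that their tensor product is found to have symmetry type $\nu$. In particular, immanants of PSD matrices are nonnegative.

The complexity of exact evaluation is understood. After a long line of work \cite{Har85,Bur00,BB03,MM13}, Curticapean \cite{Cur21} showed that it is governed by the number of cells outside the first column. The problem is easy when this number is bounded and $\#\mathrm P$-hard when it grows polynomially. Restricting to PSD matrices does not help, by interpolation along $xI+H_1+yH_2$ with $H_1,H_2$ Hermitian.

Approximation on PSD matrices has been studied for the permanent. Anari, Gurvits, Oveis Gharan and Saberi \cite{AGOS17} achieved the ratio $e^{(1+\gamma)n}$, and Meiburg \cite{Mei23} ruled out approximation schemes. Ebrahimnejad, Nagda and Oveis Gharan \cite{ENO24} proved NP-hardness below $e^{\gamma n}$, and Anari and Ebrahimnejad \cite{AE26} matched this bound. To our knowledge, neither a simply exponential algorithm for general $\nu$ nor a threshold for any other hard family of shapes was known. We give both. The picture differs from that of exact evaluation: what matters is the length of the first row.

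An algorithm \emph{approximates within $\alpha$} if, with probability at least $3/4$, its output $R$ satisfies $R\le\Imm_\nu(A)\le\alpha R$. Inputs are Hermitian PSD with entries in $\mathbb Q(i)$. Our bounds depend on a vertical cut through the diagram of $\nu$, which may be chosen freely. For $0\le b\le\nu_1$, let
\begin{itemize}
\item $N_b$ be the number of cells to the right of column $b$,
\item $N'_b$ be the number of those cells that lie in columns of length at least $2$,
\item $r_b$ be the number of rows longer than $b$.
\end{itemize}

\begin{theorem}[Main Algorithmic Result]\label{thm:alg}
There is a randomized polynomial-time algorithm that, given $A$, $\nu$ and $b$, approximates $\Imm_\nu(A)$ within
\[
2\exp(\gamma N_b+N'_b)\,(n+1)^{b(b+r_b)}.
\]
In particular, taking $b=0$, every immanant can be approximated within $2e^{(1+\gamma)n}$.
\end{theorem}

\begin{theorem}[Approximation Scheme]\label{thm:fpras}
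Given $A$, $\nu$, $b$ and $\eps$, one can approximate $\Imm_\nu(A)$ within $1+\eps$ in randomized time $16^{N_b}(en)^{4b^2}$ times a polynomial in $1/\eps$ and the input size. In particular, taking $b=\nu_1$, immanants with a bounded number of columns have an FPRAS.
\end{theorem}

For hardness we fix a \emph{family} of shapes, meaning one partition $\nu\vdash n$ for each $n$, computable in time polynomial in $n$. Conditions on a family need only hold for large $n$.

\begin{theorem}[Main Hardness Result]\label{thm:hard}
For every integer $D\ge1$ and every $\eps>0$ there is $\eta>0$ with the following property. Let $\delta>0$, and suppose each shape in a family has a row $i$ with
\[
\nu_i\ge n^\delta,\qquad \nu_{i+1}\le\eta\,\nu_i,\qquad \nu_{i+D}\le D.
\]
Then it is NP-hard to approximate $\Imm_\nu(A)$ within $e^{(\gamma-\eps)\nu_i}$.
\end{theorem}

\paragraph{Shapes in a fixed hook.} A shape lies in the \emph{$D$-hook} if $\nu_{D+1}\le D$, that is, if it is covered by $D$ rows and $D$ columns. This class contains the ordinary hooks, all shapes with at most $D$ rows, and all shapes with at most $D$ columns. On it the bounds above match.

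\begin{corollary}\label{cor:hook}
Fix $D$ and a family of shapes in the $D$-hook.
\begin{enumerate}
\item If $\nu_1=O(\log n)$, there is an FPRAS.
\item There is a randomized polynomial-time approximation within $e^{O_D(\nu_1)}$. If $\nu_1\ge n^{\Omega(1)}$, then approximation within $e^{c\nu_1}$ is NP-hard, where $c=c(D)>0$.
\item If $\nu_1\ge n^{\Omega(1)}$ and $\nu_2=o(\nu_1)$, then for every $\eps>0$ the ratio $e^{(\gamma+\eps)\nu_1}$ is achievable in randomized polynomial time, and the ratio $e^{(\gamma-\eps)\nu_1}$ is NP-hard.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $b=\min(D,\nu_1)$, so that $r_b\le D$, $N'_b\le D\nu_2$ and $N_b\le\nu_1+N_b'$. The algorithmic claims follow from Theorem~\ref{thm:fpras} when $\nu_1=O(\log n)$ and from Theorem~\ref{thm:alg} otherwise. For the hardness in (2), let $i$ be the first row with $\nu_{i+1}\le\eta\nu_i$. For large $n$ we have $i\le D$, since $\nu_{D+1}\le D$. Hence $\nu_i\ge\eta^{D-1}\nu_1$, and Theorem~\ref{thm:hard} applies. For (3) take $i=1$.
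\end{proof}

We do not settle all shapes. Outside a fixed hook our upper and lower bounds can be far apart; see Section~\ref{sec:future}.

\subsection{Technical Contributions}

\subsubsection{Algorithmic results}

The algorithms for PSD permanents start from Wick's formula, which writes $\per(A)$ as the expectation of a nonnegative function of a Gaussian vector. Our starting point is an analogous formula for every immanant, in which the characters no longer appear.

Let $m_1\ge\dots\ge m_k$ be the column lengths of $\nu$, so that $k=\nu_1$. Write $A=VV^\dagger$ with $V\in\C^{n\times n}$, and let $V_C$ consist of the rows of $V$ indexed by $C$. Let $G$ be an $n\times n$ matrix with independent standard complex Gaussian entries. Denote its columns by $g_1,\dots,g_n$, and put $G_m=[g_1\cdots g_m]$. Let $H_\nu=n!/\chi_\nu(\mathrm{id})$ be the product of the hook lengths.

\begin{lemma}[Gaussian Formula]\label{lem:formula}
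We have
\[
Z:=H_\nu\Imm_\nu(A)=\E_G\sum_{\cC}\ \prod_{j=1}^k\bigl|\det(V_{C_j}G_{m_j})\bigr|^2,
\]
where $\cC=(C_1,\dots,C_k)$ ranges over ordered partitions of $[n]$ with $|C_j|=m_j$.
\end{lemma}

This is a polarized form of a classical integral for Schur functions (see \cite{FK94}). It separates the problem into two parts. For fixed $G$, the sum over $\cC$ is a weighted count of common bases of two matroids, and the recent FPRAS of Chen and Liu \cite{CL26} handles it. The remaining difficulty is the Gaussian integral, and each of the $\nu_1$ columns contributes one factor to it.

\paragraph{Algorithm:} In each of the first $b$ columns, replace the Gaussian factor by its mean. Replace the integral of the other factors by a concave program $\Phi$ over covariance matrices for $g_1,\dots,g_{r_b}$. Solve this program, using \cite{CL26} to evaluate the objective, and output a fixed multiple of $e^\Phi$.

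\subsubsection{Hardness results}

We reduce from the $2\to q$ norm problem of \cite{ENO24}. All-ones blocks fill the rows above row $i$ exactly, a low-rank block encodes the instance, and an identity block supplies the remaining cells. Nothing forces the vectors of the instance to stay in row $i$, and a small fraction of them can escape to lower rows. Hardness of the geometric mean ($q=0$), which suffices for the permanent, gives no control once a few factors are removed. We therefore use the result of \cite{ENO24} for a small positive $q$.

\subsection{Overview of the proof of Theorem~\ref{thm:alg}}

The first $b$ columns may be very long. Decoupling them from the rest costs only a ratio of hook lengths, which is polynomial for shapes in a fixed hook.

For the other columns we follow the entropy method of \cite{AE26}. It needs the logarithm of the integrand to be a concave function of the matrices $g_cg_c^\dagger$. For the permanent this is immediate, but for other shapes it fails. Already the coefficient of $y_1y_2$ in $\det(y_1X_1+y_2X_2)$ is not log-concave in the pair $(X_1,X_2)$.

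We restore concavity by letting the sizes of the columns vary, with one multiplier for each cell. The resulting sum is a real stable polynomial. The integrand is one of its coefficients, and Gurvits's capacity inequality recovers that coefficient at a cost of $e$ per multiplier. Columns of length one need no multipliers, and this is why the constant $\gamma$ survives in Corollary~\ref{cor:hook}.

\subsection{Future Directions}\label{sec:future}

The main gap concerns shapes with many long rows and many long columns. For the $\sqrt n\times\sqrt n$ square we obtain hardness $e^{(\gamma-\eps)\sqrt n}$ and an algorithm with ratio $2e^{(1+\gamma)n}$. For the staircase we do not even rule out an FPRAS. We conjecture that the ratio $e^{o(n)}$ is achievable whenever $\nu_1=o(n)$. The constant in the exponent is also open when several rows have comparable length, for instance for $\nu=(n/2,n/2)$.

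\subsection{Paper Organization}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:alg} proves Lemma~\ref{lem:formula} and Theorems~\ref{thm:alg} and~\ref{thm:fpras}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Appendix~\ref{app} explains how to solve the concave program.

\section{Preliminaries}\label{sec:prelim}

We write $A_C$ for the principal submatrix indexed by $C$, and $T=\diag(t_1,\dots,t_n)$. Logarithms are natural.

\subsection{Immanants and Symmetric Functions}

For a symmetric function $\varphi$ of degree $n$, let $\varphi[A]$ be the coefficient of $t_1\cdots t_n$ in $\varphi$ evaluated at the eigenvalues of $TA$. Frobenius's formula gives
\[
s_\nu[A]=\Imm_\nu(A),\qquad e_n[A]=\det(A),\qquad h_n[A]=\per(A).
\]
The definition, together with the coproduct rule for Schur functions \cite{Mac95}, gives
\begin{equation}\label{eq:rules}
(\varphi\psi)[A]=\sum_{|S|=\deg\varphi}\varphi[A_S]\,\psi[A_{\bar S}],\qquad
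s_\nu[A\oplus B]=\sum_\kappa s_\kappa[A]\,s_{\nu/\kappa}[B].
\end{equation}
On the PSD cone, immanants are nonnegative and monotone in the Loewner order. In particular, $\varphi[A]\le\psi[A]$ whenever $A\succeq0$ and $\psi-\varphi$ is Schur positive.

\subsection{Gaussians}

For a polynomial $F$ in standard complex Gaussians, with no conjugated variables, write $\|F\|_s=(\E|F|^s)^{1/s}$.

\begin{fact}\label{fact:gauss}
Let $F$ and $F'$ be homogeneous polynomials.
\begin{enumerate}
\item $\|FF'\|_2\ge\|F\|_2\|F'\|_2$ \cite{BBEM90}.
\item $\|F\|_8\le2^{\deg F}\|F\|_2$ \cite{Jan83}.
\item For a standard Gaussian $m\times m$ matrix $\Gamma$ and an integer $s\ge1$,
\[
\E|\det\Gamma|^{2s}=\prod_{i=1}^mi(i+1)\cdots(i+s-1).
\]
\end{enumerate}
\end{fact}

If $|C|=m$, then $|\det(V_CG_m)|^2$ is distributed as $\det(A_C)|\det\Gamma|^2$. Its mean is therefore $m!\det(A_C)$. The next estimate goes back to Barvinok \cite{Bar99}.

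\begin{fact}\label{fact:gap}
Let $M$ be an $m\times m$ matrix whose columns are independent centered complex Gaussian vectors with arbitrary covariances. Then $\E\log|\det M|^2\ge\log\E|\det M|^2-\gamma m$.
\end{fact}
\begin{proof}
A PSD quadratic form $q$ in a complex Gaussian vector is a nonnegative combination of standard exponential variables. Each of these has expected logarithm $-\gamma$, so concavity gives $\E\log q\ge\log\E q-\gamma$. For $c=1,\dots,m$, apply this to the expectation of $|\det M|^2$ over the first $c-1$ columns, which is a PSD quadratic form in column $c$.
\end{proof}

For $X\succ0$ put $\Delta(X)=\tr(X)-n-\log\det X$. This is the relative entropy of $\CN(0,X)$ with respect to $\CN(0,I)$. Every distribution with $\E gg^\dagger=X$ has relative entropy at least $\Delta(X)$, because Gaussians maximize entropy.

\subsection{Stable Polynomials}

A real polynomial is \emph{stable} if it is identically zero or has no zero with all variables in the open upper half-plane. If $M_0$ is Hermitian and $M_1,M_2,\dots$ are PSD, then $\det(M_0+\sum_az_aM_a)$ is stable. Stability is preserved by products, by differentiation, and by setting a variable to a real value. It is therefore preserved by taking the coefficient of a power of one variable. A homogeneous stable polynomial with nonnegative coefficients is log-concave on the positive orthant. See \cite{BB08,Gur08}.

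\begin{fact}[Gurvits \cite{Gur08}]\label{fact:cap}
If $Q(y_1,\dots,y_L)$ is stable with nonnegative coefficients, then its coefficient of $y_1\cdots y_L$ is at least $e^{-L}\inf_{y>0}Q(y)/(y_1\cdots y_L)$.
\end{fact}
\begin{proof}
A real-rooted $q$ with nonnegative coefficients and $q(0)>0$ satisfies $q(y)\le q(0)e^{yq'(0)/q(0)}$. Hence $\inf_{y>0}q(y)/y\le e\,q'(0)$, and this also holds if $q(0)=0$. Apply it to one variable at a time.
\end{proof}

\begin{theorem}[Chen and Liu {\cite[Theorem 5.1 and Remark A.4]{CL26}}]\label{thm:CL}
Let $f$ and $f'$ be nonnegative rational functions on the $n$-element subsets of a finite set, each with a log-concave generating polynomial. Suppose their values can be computed, and independence in their supporting matroids can be tested, in polynomial time. Then $\sum_Sf(S)f'(S)$ has an FPRAS.
\end{theorem}

We use the following consequence, in the spirit of \cite[Appendix C.5]{CL26}.

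\begin{corollary}\label{cor:count}
Let $M_1,\dots,M_L$ be Hermitian PSD matrices over $\mathbb Q(i)$. There is an FPRAS for $\sum\prod_l\det((M_l)_{C_l})$, summed over ordered partitions $(C_1,\dots,C_L)$ of $[n]$ in which some of the sizes $|C_l|$ are prescribed and the others are free.
\end{corollary}
\begin{proof}
Work on the ground set $[n]\times[L]$. Let $f$ be the indicator of the sets that contain exactly one copy of each $i\in[n]$. Let $f'$ be the product of minors, set to zero if a prescribed size is violated. The generating polynomial of $f$ is a product of nonnegative linear forms. That of $f'$ is a product of stable polynomials of the form $\sum_{|C|=m}\det(M_C)z^C$: one for each prescribed size, and one for the direct sum of the remaining $M_l$.
\end{proof}

\section{Algorithm}\label{sec:alg}

We first prove the Gaussian formula and decouple the first $b$ columns. Theorem~\ref{thm:fpras} then follows from a variance estimate, and Theorem~\ref{thm:alg} from the analysis of a concave program.

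\subsection{Proof of Lemma~\ref{lem:formula}}

Let $\pi$ be the irreducible representation of $GL_n(\C)$ with highest weight $\nu$. Realize it inside $\bigotimes_j\Lambda^{m_j}\C^n$, with highest weight vector $h=\bigotimes_j(e_1\wedge\dots\wedge e_{m_j})$. For $Y\succeq0$,
\[
\|\pi(Y^{1/2}G)h\|^2=\prod_j\det(G_{m_j}^\dagger YG_{m_j}).
\]
The law of $G$ is invariant under left multiplication by unitary matrices. By Schur's lemma, $\E\,\pi(G)hh^\dagger\pi(G)^\dagger$ is a scalar $c$ times the identity. Therefore
\[
\E\prod_j\det(G_{m_j}^\dagger YG_{m_j})=c\,\tr\pi(Y)=c\,s_\nu(Y).
\]
Now take $Y=V^\dagger TV$, which has the same eigenvalues as $TA$. By Cauchy--Binet,
\[
\det(G_m^\dagger YG_m)=\sum_{|C|=m}|\det(V_CG_m)|^2\,t^C.
\]
Comparing coefficients of $t_1\cdots t_n$ proves the formula with $c$ in place of $H_\nu$. For $A=I$, the factors in different columns involve disjoint rows of $G$ and are independent. The formula then reads $c\,\chi_\nu(\mathrm{id})=n!$, so $c=H_\nu$. \qed

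\medskip
The formula shows that $Z>0$ exactly when some $\cC$ splits the rows of $V$ into linearly independent sets. This can be decided by matroid intersection, so from now on we assume $Z>0$.

\subsection{Decoupling the first $b$ columns}

Fix $b$, and abbreviate $N=N_b$, $N'=N'_b$, $r=r_b$. Let $\rho\vdash N$ be $\nu$ with its first $b$ columns deleted. Define
\[
w_\cC=\prod_{j\le b}m_j!\det(A_{C_j}),\qquad
F_\cC(G)=\prod_{j>b}\det(V_{C_j}G_{m_j}),\qquad
U(G)=\sum_\cC w_\cC|F_\cC(G)|^2,
\]
and put $\widetilde Z=\E\,U(G)$. The polynomial $F_\cC$ involves only $g_1,\dots,g_r$, and it is homogeneous of degree $\rho_c$ in $g_c$.

\begin{lemma}\label{lem:decouple}
We have $\widetilde Z\le Z\le K\widetilde Z$, where
\[
K=\frac{H_\nu}{H_\rho\prod_{j\le b}m_j!}\le(n+1)^{b(b+r)}.
\]
\end{lemma}
For hooks, the lower bound is the hook immanant inequality of Heyfron \cite{Hey88}.
\begin{proof}
For the lower bound, apply Fact~\ref{fact:gauss}(1) to each term of $Z$, removing the first $b$ factors one at a time.

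For the upper bound, Lemma~\ref{lem:formula} for the shape $\rho$, together with \eqref{eq:rules}, gives
\[
\widetilde Z=H_\rho\prod_{j\le b}m_j!\cdot(e_{m_1}\cdots e_{m_b}s_\rho)[A].
\]
By Pieri's rule, $e_{m_1}\cdots e_{m_b}s_\rho-s_\nu$ is Schur positive. Hence $Z\le K\widetilde Z$.

It remains to bound $K$. Cells to the right of column $b$ have the same hooks in $\nu$ as in $\rho$. So $K$ is the product of $1+a/\ell$ over the cells of the first $b$ columns, where $a$ is the arm length and $\ell$ is the leg length plus one. In column $j$, the cells in the first $r$ rows contribute at most $n^r$. The other cells have $a\le b$, so they contribute at most $\prod_{\ell\le m_j}(1+b/\ell)=\binom{m_j+b}{b}\le(n+1)^b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fpras}}

Let $M(G)$ be the sum inside the expectation in Lemma~\ref{lem:formula}, so that $\E M=Z$. Each nonzero term of $M$ has the form
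\[
w_\cC\,|F_\cC|^2\prod_{j\le b}\xi_j,\qquad \xi_j=\frac{|\det(V_{C_j}G_{m_j})|^2}{m_j!\det(A_{C_j})}.
\]
By Fact~\ref{fact:gauss}(3), for every integer $s\ge1$,
\[
\E\xi_j^s=\prod_{i=1}^{m_j}\prod_{l=0}^{s-1}\Bigl(1+\frac li\Bigr)\le\exp\Bigl(\frac{s^2}2(1+\log n)\Bigr).
\]
Thus $\|\xi_j\|_{4b}\le(en)^{2b}$. H\"older's inequality and Fact~\ref{fact:gauss}(2) bound the $L^2$ norm of the term by
\[
w_\cC\,\|F_\cC\|_8^2\prod_{j\le b}\|\xi_j\|_{4b}\le4^N(en)^{2b^2}\,w_\cC\|F_\cC\|_2^2.
\]
Summing over $\cC$ and using Lemma~\ref{lem:decouple},
\[
\|M\|_2\le4^N(en)^{2b^2}\widetilde Z\le4^N(en)^{2b^2}Z.
\]
By Chebyshev's inequality, the mean of $O(16^N(en)^{4b^2}/\eps^2)$ independent samples of $M(G)$ is within $1\pm\eps/10$ of $Z$ with probability $0.9$. Each sample can be estimated by Corollary~\ref{cor:count} with $M_j=VG_{m_j}G_{m_j}^\dagger V^\dagger$, repeating and taking medians to make failure unlikely. Finite precision is discussed in Appendix~\ref{app}. \qed

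\subsection{Proof of Theorem~\ref{thm:alg}}

If $b=k$, then $U$ is a constant that Corollary~\ref{cor:count} approximates, and Lemma~\ref{lem:decouple} finishes the proof. So assume $b<k$. Let $J=\{j>b:m_j\ge2\}$, and let $p=N-N'$ be the number of columns $j>b$ of length one.

Introduce a variable $y_{jc}$ for each $j\in J$ and $c\le m_j$. There are $N'$ of them, and $y^{\mathbf 1}$ denotes their product. For a tuple $X=(X_1,\dots,X_r)$ of PSD matrices, put $W_j=\sum_{c\le m_j}y_{jc}X_c$, and define
\begin{equation}\label{eq:P}
P(X,y)=\sum\ \prod_{j\le b}m_j!\det(A_{C_j})\ \prod_{j\in J}\det(V_{C_j}W_jV_{C_j}^\dagger)\ \prod_{i\in S}(VX_1V^\dagger)_{ii}.
\end{equation}
The sum is over ordered partitions of $[n]$ into the sets $C_j$ with $j\le b$ or $j\in J$, and one further set $S$. We require $|C_j|=m_j$ for $j\le b$. \emph{All other sizes are free.}

\begin{lemma}\label{lem:stable}
For fixed $X$, the polynomial $P(X,\cdot)$ is stable with nonnegative coefficients. For fixed $y>0$, the function $\log P(\cdot,y)$ is concave on tuples of PSD matrices.
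\end{lemma}
\begin{proof}
We use the mixed determinant construction of Borcea and Br\"and\'en \cite{BB08}. Let $B$ be the diagonal part of $VX_1V^\dagger$, and consider the product of $L=b+|J|+1$ determinants
\[
\prod_{j\le b}\det(T+z_jA)\ \prod_{j\in J}\det(T+VW_jV^\dagger)\ \det(T+B).
\]
Each factor expands as $\det(T+M)=\sum_C\det(M_C)\,t^{[n]\setminus C}$. Taking the coefficient of $(t_1\cdots t_n)^{L-1}$ keeps exactly the terms in which every $i$ lies in one of the $L$ chosen sets. Taking next the coefficient of $\prod_jz_j^{m_j}$ gives $P$, up to the constant $\prod_{j\le b}m_j!$.

For fixed $X$ the product is stable in $(t,z,y)$, so $P$ is stable in $y$. Its coefficients are nonnegative by Cauchy--Binet.

Now fix $y$ and substitute $X=s_1X'+s_2X''$, where $X'$ and $X''$ are tuples of PSD matrices. The product is stable in $(t,z,s_1,s_2)$. So $P$ is a stable polynomial in $(s_1,s_2)$, homogeneous of degree $N$, with nonnegative coefficients. It is therefore log-concave.
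\end{proof}

Let $Q(X)$ be $p!$ times the coefficient of $y^{\mathbf 1}$ in $P(X,y)$. Taking this coefficient forces $|C_j|=m_j$ for all $j\in J$, and hence $|S|=p$. If $|C|=m$, the coefficient of $y_1\cdots y_m$ in $\det(V_C\sum_cy_cX_cV_C^\dagger)$ is multilinear in $X_1,\dots,X_m$. It equals $|\det(V_CG_m)|^2$ when $X_c=g_cg_c^\dagger$. Consequently
\begin{equation}\label{eq:Q}
U(G)=Q(g_1g_1^\dagger,\dots,g_rg_r^\dagger),\qquad
Q(X)=\sum_\cC w_\cC\prod_{j>b}\E_X|\det(V_{C_j}G_{m_j})|^2,
\end{equation}
where under $\E_X$ the vectors $g_c\sim\CN(0,X_c)$ are independent. The factor $p!$ counts the ways to distribute $S$ among the columns of length one.

The relaxation is
\[
\Phi=\sup_{X\in\cX}\ \inf_{y>0}\ \Bigl(\log\frac{P(X,y)}{y^{\mathbf 1}}-\sum_{c\le r}\Delta(X_c)\Bigr),\qquad
\cX=\{X:X_c\succeq I,\ \tr(X_c-I)\le\rho_c\text{ for all }c\}.
\]

\begin{lemma}\label{lem:sandwich}
$e^{-\gamma N-N'}\,p!\,e^\Phi\le\widetilde Z\le p!\,e^\Phi$.
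\end{lemma}
\begin{proof}
Let $\mu_0$ be the standard Gaussian law of $(g_1,\dots,g_r)$. The Gibbs variational principle states that
\begin{equation}\label{eq:gibbs}
\log\widetilde Z\ge\E_\mu\log U-\KL(\mu\,\|\,\mu_0)
\end{equation}
for every distribution $\mu$, with equality for $\mu=U\mu_0/\widetilde Z$.

\emph{Upper bound.} Take this optimal $\mu$, and set $X_c=\E_\mu\,g_cg_c^\dagger$. We first check that $X\in\cX$. For a polynomial $F$ and a linear form $\ell$ of unit norm, Gaussian integration by parts gives $\|\ell F\|_2^2=\|F\|_2^2+\|\partial F\|_2^2$, where $\partial$ is the derivative dual to $\ell$. Hence $X_c\succeq I$. Since every $F_\cC$ is homogeneous of degree $\rho_c$ in $g_c$, we also have $\tr X_c=n+\rho_c$.

Because $\mu_0$ is a product measure, $\KL(\mu\,\|\,\mu_0)$ is at least the sum of the relative entropies of the marginals, and so at least $\sum_c\Delta(X_c)$. For every $y>0$, \eqref{eq:Q} and the nonnegativity of the coefficients of $P$ give
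\[
U(G)\le p!\,P(g_1g_1^\dagger,\dots,g_rg_r^\dagger,y)/y^{\mathbf 1}.
\]
By Lemma~\ref{lem:stable} and Jensen's inequality, $\E_\mu\log U\le\log\bigl(p!\,P(X,y)/y^{\mathbf 1}\bigr)$. As $y$ is arbitrary, $\log\widetilde Z\le\log p!+\Phi$.

\emph{Lower bound.} Fix $X\in\cX$, and use $\mu=\bigotimes_c\CN(0,X_c)$ in \eqref{eq:gibbs}. Its relative entropy is $\sum_c\Delta(X_c)$. Let $\omega(\cC)$ be the term of $Q(X)$ indexed by $\cC$ in \eqref{eq:Q}, divided by $Q(X)$. This is a probability distribution. By concavity of the logarithm and Fact~\ref{fact:gap},
\[
\E_X\log U\ \ge\sum_{\cC:\,\omega(\cC)>0}\omega(\cC)\,\E_X\log\frac{w_\cC|F_\cC|^2}{\omega(\cC)}\ \ge\ \log Q(X)-\gamma\sum_{j>b}m_j=\log Q(X)-\gamma N.
\]
By Lemma~\ref{lem:stable} and Fact~\ref{fact:cap}, $Q(X)\ge p!\,e^{-N'}\inf_yP(X,y)/y^{\mathbf 1}$. Taking the supremum over $X$ completes the proof.
\end{proof}

Lemmas~\ref{lem:decouple} and~\ref{lem:sandwich} give
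\[
e^{-\gamma N-N'}\,\frac{p!\,e^\Phi}{H_\nu}\ \le\ \Imm_\nu(A)\ \le\ (n+1)^{b(b+r)}\,\frac{p!\,e^\Phi}{H_\nu}.
\]
Appendix~\ref{app} shows that $\Phi$ can be computed to within $\pm0.1$ in randomized polynomial time. The factor $2$ in Theorem~\ref{thm:alg} absorbs this error. \qed

\section{Hardness of Approximation}\label{sec:hard}

We start from the gap form of the main technical theorem of \cite{ENO24}, rescaled so that $x$ has Euclidean norm one.

\begin{theorem}[{\cite[Section 4]{ENO24}}]\label{thm:ENO}
Fix $0<q<2$ and $\theta$ with $\Gamma(1+q/2)^{1/q}<\theta<1$. Suppose we are given linear forms $\ell_1,\dots,\ell_M$ on $\C^d$ with $\frac1M\sum_i|\ell_i(x)|^2\le1$ for every unit vector $x$. It is NP-hard to distinguish the following cases.
\begin{enumerate}
\item Completeness: some unit vector $x$ has $|\ell_i(x)|=1$ for all $i$.
\item Soundness: every unit vector $x$ has $\frac1M\sum_i|\ell_i(x)|^q\le\theta^q$.
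\end{enumerate}
\end{theorem}

In \cite{ENO24}, completeness says that the $q$-th power mean equals $1$. This is equivalent to (1), by the equality case of the power mean inequality.

\subsection{Removing the upper rows}

\begin{lemma}\label{lem:rows}
Let $\mu=(\nu_1,\dots,\nu_{i-1})$, and let $E$ be the direct sum of all-ones matrices of sizes $\mu_1,\dots,\mu_{i-1}$. Then for every $B$ of size $n-|\mu|$,
\[
\Imm_\nu(E\oplus B)=\prod_c\mu_c!\cdot\Imm_{(\nu_i,\nu_{i+1},\dots)}(B).
\]
\end{lemma}
\begin{proof}
The nonzero eigenvalues of $TE$ are the sums of the $t$-variables over the blocks. Hence $s_\kappa[E]=K_{\kappa\mu}\prod_c\mu_c!$, where $K_{\kappa\mu}$ is the Kostka number. A nonzero term in \eqref{eq:rules} requires $\kappa\subseteq\nu$, and it requires $\kappa$ to dominate $\mu$. Together these force $\kappa=\mu$. Finally, $K_{\mu\mu}=1$ and $s_{\nu/\mu}=s_{(\nu_i,\nu_{i+1},\dots)}$.
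\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

We may assume $\eps<\gamma$. Since $\Gamma(1+q/2)^{2/q}\to e^{-\gamma}$ as $q\to0$, we can fix $q$ and $\theta\ge\frac12$ as in Theorem~\ref{thm:ENO} with $\theta^2\le e^{-\gamma+\eps/3}$. The constant $\eta\le1/(6D)$ will be chosen at the end, depending only on $D$ and $\eps$.

Given an instance $\ell_1,\dots,\ell_M$, choose $n$ polynomially large in $M+d$, so that $M$, $D$ and $d\log n$ are all at most $\eta n^\delta$. Compute the shape of size $n$ in the family. By Lemma~\ref{lem:rows} we may delete its first $i-1$ rows. We continue to call the result $\nu$. It has at most $n$ cells and satisfies
\[
\nu_1\ge n^\delta,\qquad\nu_2\le\eta\nu_1,\qquad\nu_{D+1}\le D.
\]
Use the notation of Section~\ref{sec:alg} with $b=D$. Then $\rho$ has $r\le D$ rows, and $\rho_c\le\eta\nu_1$ for $c\ge2$. Put
\[
p=\rho_1-\rho_2\ge(1-\eta)\nu_1,\qquad s=|\nu|-p.
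\]
The last $p$ columns of $\nu$ have length one.

Repeat the forms cyclically to obtain $\ell_1,\dots,\ell_p$, and let $B$ be their $p\times p$ Gram matrix, which has rank at most $d$. The reduction outputs $A=B\oplus I_s$. As before, write $Z=H_\nu\Imm_\nu(A)$.

\subsubsection{Completeness}

Let $x$ be a unit vector with $|\ell_i(x)|=1$ for all $i$. Then $B$ dominates the rank-one matrix with entries $\ell_i(x)\overline{\ell_j(x)}$, so $\per(B)\ge p!$.

In Lemma~\ref{lem:formula}, keep only those $\cC$ that place the indices of $B$ in the last $p$ columns. There are $p!\,s!/\prod_{j\le k-p}m_j!$ of them. By Fact~\ref{fact:gauss}(1) and Wick's formula, each contributes at least $\prod_{j\le k-p}m_j!\cdot\per(B)$. Therefore
\begin{equation}\label{eq:yes}
Z\ge s!\,(p!)^2.
\end{equation}

\subsubsection{Soundness}

Below, $C$ denotes constants that depend only on $D$ and $q$.

The function $e_{m_1}\cdots e_{m_D}h_{\rho_1}\cdots h_{\rho_r}-s_\nu$ is Schur positive. By \eqref{eq:rules},
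\begin{equation}\label{eq:pieri}
\Imm_\nu(A)\le\sum\ \prod_{j\le D}\det(A_{C_j})\prod_{c\le r}\per(A_{S_c}),
\end{equation}
summed over ordered partitions with $|C_j|=m_j$ and $|S_c|=\rho_c$. The hook lengths in row $c$ of $\rho$ are distinct and at most $\rho_c+r$. Together with the bound on $K$ in Lemma~\ref{lem:decouple}, this gives
\[
H_\nu\le n^C\prod_{j\le D}m_j!\prod_c\rho_c!.
\]

Group the terms of \eqref{eq:pieri} according to the numbers $a_j$ and $k_c$ of indices of $B$ that lie in $C_j$ and in $S_c$. There are at most $n^C$ groups, and a nonzero term has $a_j\le d$ for every $j$. The number of terms in a group is
\[
\frac{p!}{\prod_ja_j!\prod_ck_c!}\cdot\frac{s!}{\prod_j(m_j-a_j)!\prod_c(\rho_c-k_c)!}.
\]
Since $m_j!/(m_j-a_j)!\le n^d$, we obtain
\begin{equation}\label{eq:groups}
Z\le n^{Cd}\,s!\,p!\ \max\ \prod_c\binom{\rho_c}{k_c}\prod_j\det(B_{C'_j})\prod_c\per(B_{S'_c}).
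\end{equation}
The maximum is over ordered partitions of $[p]$ into sets $C'_j$ of sizes $a_j\le d$ and sets $S'_c$ of sizes $k_c\le\rho_c$.

Fix such a partition. The number of indices outside $S'_1$ is
\[
u=p-k_1=\sum_ja_j+\sum_{c\ge2}k_c\le2D\eta\nu_1.
\]
Let $p'=M\lceil p/M\rceil$, so that $p'\le p+\eta\nu_1\le2p$. For every unit vector $x$,
\[
\sum_{i\le p}|\ell_i(x)|^2\le p',\qquad\sum_{i\le p}|\ell_i(x)|^q\le p'\theta^q.
\]
We bound the factors of \eqref{eq:groups} in turn.

\emph{Binomial coefficients.} We have $\rho_1-k_1=\rho_2+u\le3D\eta\nu_1$, and $\sum_{c\ge2}\rho_c\le D\eta\nu_1$. So the product of the binomial coefficients is at most $\exp(C\eta\log(1/\eta)\,\nu_1)$.

\emph{Determinants.} Every diagonal entry of $B$ is at most $p'$. By Hadamard's inequality, the product of the determinants is at most $n^{Cd}$.

\emph{Permanents.} For a set $S'$ of size $t$, Wick's formula in polar coordinates gives
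\[
\per(B_{S'})\le t!\binom{t+d-1}{d-1}\max_{\|x\|=1}\prod_{i\in S'}|\ell_i(x)|^2,
\]
and the binomial coefficient is at most $(n+1)^d$. For $c\ge2$, the AM--GM inequality bounds the maximum by $(p'/k_c)^{k_c}$. Hence $\per(B_{S'_c})\le(n+1)^d(p')^{k_c}$. For $c=1$, AM--GM applied to the $q$-th powers bounds the maximum by
\[
\Bigl(\frac{p'\theta^q}{k_1}\Bigr)^{2k_1/q}\le\theta^{2k_1}e^{2(p'-k_1)/q}\le\theta^{2p}e^{C\eta\nu_1}.
\]
Finally, $p!/k_1!\ge(p/e)^u$, so $k_1!\,(p')^u\le p!\,(2e)^u$. The product of the permanents is therefore at most $n^{Cd}\,p!\,\theta^{2p}e^{C\eta\nu_1}$.

Substituting these bounds in \eqref{eq:groups} and using $d\log n\le\eta\nu_1$, we get
\[
Z\le s!\,(p!)^2\,\theta^{2p}\exp\bigl(C\eta\log(1/\eta)\,\nu_1\bigr).
\]
Recall that $\theta^2\le e^{-\gamma+\eps/3}$ and $p\ge(1-\eta)\nu_1$. If $\eta$ is small enough in terms of $D$ and $\eps$, the right side is less than $s!\,(p!)^2e^{-(\gamma-\eps)\nu_1}$. Comparing with \eqref{eq:yes} proves the theorem. \qed

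\appendix
\section{Computing the relaxation}\label{app}

Here ``polynomial'' means polynomial in the input size.

\paragraph{Precision.} Factor $A=L\Lambda L^\dagger$ over $\mathbb Q(i)$, with $\Lambda$ diagonal. Replace each entry of $\Lambda$ by a rational square within a factor $1\pm\tau$ of it. This makes $V$ rational. By monotonicity and homogeneity it changes the immanant by a factor $(1\pm\tau)^n$, which is negligible for small $\tau$.

In Theorem~\ref{thm:fpras}, $M(G)/Z$ is a nonnegative polynomial of degree $2n$ with Gaussian mean one. On any ball of polynomial radius its gradient is therefore at most $2^{\mathrm{poly}}$. So it suffices to sample $G$ to polynomially many bits.

\paragraph{Bounding the multipliers.} Write $y=e^z$ coordinatewise, and put
\[
\Psi(X,z)=\log P(X,e^z)-\sum_{j,c}z_{jc}-\sum_c\Delta(X_c).
\]
This function is convex in $z$ because $P$ has nonnegative coefficients. It is concave in $X$ by Lemma~\ref{lem:stable}.

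On $\cX$ we have $I\preceq X_c\preceq(n+1)I$. The coefficients of $P(X,\cdot)$ are monotone in $X$, so each is within a factor $(n+1)^N$ of the corresponding coefficient at $X=(I,\dots,I)$. The nonzero ones thus have polynomially bounded logarithms. The coefficient of $y^{\mathbf 1}$ is nonzero, since $Z>0$.

The support of a stable polynomial is a jump system \cite{Bra07}, so its convex hull is defined by inequalities with coefficients in $\{0,\pm1\}$ \cite{BC95}. For such a polynomial, the bit complexity theorem of \cite{SV19} says that $\inf_z(\log P(X,e^z)-\langle\alpha,z\rangle)$ is attained to within $0.01$ by a point $z$ of polynomial norm, for every $\alpha$ in that convex hull. We apply this with $\alpha=\mathbf 1$. It allows us to restrict $z$ to a cube of polynomial size that does not depend on $X$.

\paragraph{Optimization.} The set $\cX$ is convex, has polynomial diameter, and contains a ball of inverse polynomial radius. The function $\Psi$ has a polynomial Lipschitz constant on the product of $\cX$ and the cube. In $z$ this holds because $P$ has degree at most $n$. In $X$ it holds because $P$ is monotone and homogeneous of degree $N$, and $X_c\succeq I$. By Corollary~\ref{cor:count} applied to \eqref{eq:P}, we can evaluate $\Psi$ to any inverse polynomial additive error, with exponentially small failure probability.

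A Lipschitz convex function on such a body in $\mathbb R^{m}$ can be minimized to within $\tau$ in randomized polynomial time, given evaluations with error $O(\tau/m)$ \cite{BLNR15}. Use this first to evaluate $\min_z\Psi(X,z)$, which is a concave Lipschitz function of $X$. Then use it again to maximize that function over $\cX$. This computes $\Phi$ to within $\pm0.1$.

\end{document}
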